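# Minimal Surfaces of Least Total Curvature and Moduli Spaces of Atomic Measures

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a short proof of a theorem of Sato [Sat] and of Weber and Wolf [WW]: in each genus $p$ there is a complete minimal surface in $\mathbb E^3$ with one Enneper-type end and total curvature $-4\pi(p+1)$. No non-planar complete minimal surface of genus $p$ has less total absolute curvature. We show that the period problem for these surfaces can be solved by minimizing one explicit function. Here is an outline.

Let $\nu$ be a probability measure on $\mathbb R$ that consists of $p+1$ atoms and is symmetric under $x\mapsto -x$. Put
$$G(z)=\int\frac{d\nu(x)}{z-x}.$$
The curve $g^2=G(z)$ has genus $p$, and the Weierstrass data $(g,dz)$ have the required local behaviour. It remains to choose $\nu$ so that the periods close. To do so, we minimize the *energy*
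$$E(\nu)=\int_{\mathbb C}\Big(|G(z)|-\frac1{|z|}\Big)\,d\sigma+\frac23\int x^2\,d\nu(x)\tag{1.1}$$
over the space $\mathcal M_p$ of symmetric probability measures with *at most* $p+1$ atoms. Here $d\sigma$ is Lebesgue measure divided by $\pi$. The first term is a renormalized area of the flat metric $|g\,dz|^2$.

The proof rests on three observations.

1. At a critical point of $E$, the immersion can be written down in terms of the Cauchy transform of $|G|$. The formula is single-valued, so no period has to be computed. We call these critical points *balanced* (§3 and §4.1).
2. The minimum of $E$ on $\mathcal M_p$ is attained, by Fatou's lemma (§4.2).
3. A balanced measure loses energy when a small handle is opened at the origin. Hence a minimizer uses all $p+1$ atoms (§5).

Together these give

**Theorem B.** *For each $p\ge0$, the energy attains its minimum on $\mathcal M_p$. Every minimizer has exactly $p+1$ atoms and is balanced.*

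In terms of surfaces, this yields

**Main Theorem A.** *For each $p\ge0$ there is a complete minimal immersion into $\mathbb E^3$ of a surface of genus $p$, with one Enneper-type end and total curvature $-4\pi(p+1)$. It has exactly eight symmetries. For $p\ge1$ the induced metric has no other isometries.*

A *symmetry* is an isometry of the surface induced by a rigid motion of $\mathbb E^3$. For $p=0$ the distinction is needed, since the metric of Enneper's surface is rotationally invariant.

This is Main Theorem A of [WW]. In §6 the same argument produces the Karcher–Thayer surfaces, which is their Theorem C. We also recover the reflexive symmetric zigzags of their Main Theorem B (Corollary 3.5). Weber and Wolf state in addition that their zigzag is isolated. That clause plays no part in Theorem A, and we do not prove it.

We know of three earlier proofs in all genera. Sato [Sat] works directly with the period integrals. Weber and Wolf [WW] use extremal lengths, the monodromy of Schwarz–Christoffel maps and a flow on a space of zigzags. Bardhan, Biswas, Fujimori and Kumar [BBFK] prove that the zero set of the period map is compact and compute its degree modulo two, using gap estimates inspired by Sato's. They need that degree to construct two-ended surfaces. The present proof does not give the degree, but it requires no analysis of how periods degenerate.

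Several ingredients are borrowed. The Weierstrass data are those of the papers just cited, and adding the handle at the central vertex is the device of [WW]. Preventing degeneration by a strict inequality between infima in successive genera goes back to Douglas [Dou]. The correspondence between interlacing sequences and atomic measures is classical (see Kerov [Ker]) and also appears in [BBFK, Lemma 3.1]. The partial fractions in Lemma 3.2 resemble Stieltjes' treatment of the zeros of Hermite polynomials [Sze, §6.7], and the word "balanced" follows Traizet [Tra]. We have not seen the energy (1.1) or formula (3.3) used for this problem before.

## §2. Background and Notation

### 2.1 The Weierstrass representation

We use the following standard facts [Oss]. Let $M$ be a compact Riemann surface $\overline M$ with one point removed. Let $g$ be a meromorphic function and $dh$ a meromorphic one-form on $\overline M$. Suppose that
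$$ds=\tfrac12\big(|g|+|g|^{-1}\big)|dh|$$
is finite and nonzero on $M$, and that $X:M\to\mathbb C\times\mathbb R=\mathbb E^3$ satisfies
$$dX=\Big(\tfrac12\big(\overline{g\,dh}-g^{-1}dh\big),\ \operatorname{Re}dh\Big).\tag{2.1}$$
Then $X$ is a conformal minimal immersion with metric $ds$ and total curvature $-4\pi\deg g$. The *period problem* is to choose the data so that a single-valued $X$ exists.

Suppose that at the puncture $g$ has a zero of order $k-1\ge1$ and $dh$ has a pole of order $k+1$. Then the metric is complete, and the end is of *Enneper type with winding order* $2k-1$. If no order is mentioned, $k=2$.

The bound $\int|K|\,dA\ge4\pi(p+1)$ for non-planar complete surfaces comes from the Jorge–Meeks formula [JM]. Before the general theorem, it was known to be attained in these cases:

- $p=0$: Enneper's surface and the catenoid.
- $p=1,2$: the surfaces of Chen and Gackstatter [CG].
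- $p=3$: the surface of do Espírito-Santo [Esp].

Thayer [Tha] had found numerical solutions in many higher genera.

### 2.2 Configurations and measures

A *configuration of genus* $p$ is a sequence of real numbers $t_{-p}<\dots<t_p$ with $t_{-j}=-t_j$. Set $\epsilon_j=(-1)^{p-j}$, so that $\sum_j\epsilon_j=1$, and
$$G(z)=\prod_{j=-p}^{p}(z-t_j)^{-\epsilon_j}.$$
This function is odd and real. Its $p+1$ poles interlace with its $p$ zeros, so its residues are positive, and they sum to $1$. Thus $G$ is the Cauchy transform of a symmetric probability measure $\nu$ with $p+1$ atoms.

Conversely, the Cauchy transform of such a measure decreases from $+\infty$ to $-\infty$ between consecutive atoms. This accounts for all of its $p$ finite zeros. We therefore identify configurations of genus $p$ with symmetric probability measures having exactly $p+1$ atoms.

Comparing coefficients of $z^{-2}$ in $zG(z)=\prod_{j=1}^p(1-t_j^2/z^2)^{-\epsilon_j}$ gives
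$$\int x^2\,d\nu=\sum_{j=1}^p\epsilon_jt_j^2.\tag{2.2}$$

Write $\rho=|G|$. Near $t_j$ it equals $|z-t_j|^{-\epsilon_j}$ times a smooth function. At infinity $\rho=|z|^{-1}+O(|z|^{-3})$, so (1.1) converges absolutely. With $\partial=\partial/\partial z$,
$$\partial\rho=\frac{G'}{2G}\,\rho=-\frac12\sum_j\frac{\epsilon_j\,\rho}{z-t_j}.\tag{2.3}$$

### 2.3 Principal values

Integrals with respect to $d\sigma$ extend over $\mathbb C$. Those that do not converge absolutely are principal values: we delete discs of radius $\delta$ about the singular points and the region $|z|>R$, and let $\delta\to0$ and $R\to\infty$.

If $\chi$ is smooth and $\alpha>-2$, then
$$\oint_{|z-b|=\delta}|z-b|^\alpha\chi\,dz=O(\delta^{\alpha+2})\longrightarrow0,\tag{2.4}$$
because the constant term of $\chi$ integrates to zero. The same holds with $d\bar z$. So integration by parts produces no boundary term at such a singularity.

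**Lemma 2.1.** *Let $\alpha>-2$. Let $b(s)\in\mathbb C$ and $\chi(z,s)$ be smooth, with $\chi$ supported in a fixed compact set of the $z$-plane. Then $\int|z-b(s)|^\alpha\chi(z,s)\,d\sigma$ is smooth in $s$, and its first derivative is obtained by differentiating the integrand.*

*Proof.* Substitute $z\mapsto z+b(s)$ and differentiate. Then integrate by parts in the terms containing the derivative of $b$, using (2.4). ∎

By a partition of unity, the lemma lets us differentiate integrals of $\rho$ as the $t_j$ move. In both of our applications the differentiated integrand is $O(|z|^{-3})$, so infinity causes no difficulty.

## §3. From Balanced Configurations to Minimal Surfaces

Given a configuration, define
$$C(w)=\int\frac{\rho(z)}{w-z}\,d\sigma(z),\qquad U(w)=C(w)-\tfrac23w.$$
The principal value exists at infinity because $\rho$ is even, so that the kernel may be replaced by $w/(w^2-z^2)$. It also exists when $w$ is a pole of $G$, since the leading term of the integrand then has mean zero on circles about $w$. The symmetries of $\rho$ give
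$$U(-w)=-U(w),\qquad U(\bar w)=\overline{U(w)}.\tag{3.1}$$
In particular $U(0)=0$, and each $U(t_j)$ is real.

**Definition 3.1.** A configuration is *balanced* if $U(t_j)=0$ for all $j$.

**Lemma 3.2.** *Away from the points $t_j$, the function $U$ is smooth and satisfies*
$$\bar\partial U=\rho,\qquad \partial U(w)=-1-\frac12\sum_j\epsilon_j\,\frac{U(w)-U(t_j)}{w-t_j}.\tag{3.2}$$

*Proof.* The first equation holds because $1/(\pi w)$ is a fundamental solution of $\bar\partial$.

For the second, write $C(w)=-\int\rho(w+u)\,u^{-1}d\sigma(u)$. The integrand is $O(|u|^{-2})$, so recentring the large disc does not change the principal value. By Lemma 2.1, $C$ is smooth and
$$\partial C(w)=\int\frac{\partial\rho(z)}{w-z}\,d\sigma(z).$$
Insert (2.3) and use
$$\frac1{(z-t_j)(w-z)}=\frac1{w-t_j}\Big(\frac1{w-z}-\frac1{t_j-z}\Big).$$
This gives
$$\partial C(w)=-\frac12\sum_j\epsilon_j\,\frac{C(w)-C(t_j)}{w-t_j}.$$
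Now substitute $C=U+\frac23w$ and use $\sum\epsilon_j=1$. ∎

Let $\overline M$ be the compact Riemann surface of $g^2=G(z)$. It is a double cover of the sphere, branched over the $2p+1$ points $t_j$ and over $\infty$, so it has genus $p$. Let $M$ be the complement of the point over $\infty$.

**Theorem 3.3.** *If the configuration is balanced, then*
$$X=\Big(\frac{U(z)}{2g},\ \operatorname{Re}z\Big)\tag{3.3}$$
*extends across the finite branch points to a complete minimal immersion of $M$. It has one Enneper-type end and total curvature $-4\pi(p+1)$.*

*Proof.* For a balanced configuration, (3.2) reads
$$\bar\partial U=|g|^2,\qquad\partial U=\frac{g'}{g}\,U-1.$$
Hence, away from the branch points,
$$d(U/g)=\bar g\,d\bar z-g^{-1}dz.\tag{3.4}$$
This is (2.1) with $dh=dz$.

At a finite branch point, $dz$ has a simple zero and $g$ has a simple zero or pole. So $ds$ is finite and nonzero there. The right side of (3.4) is a smooth closed form there, and its primitive $U/g$ therefore extends smoothly.

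At the puncture, $g$ has a simple zero and $dz$ has a triple pole. Finally, $g$ has exactly $p+1$ poles, all simple, so $\deg g=p+1$. ∎

**Example.** For $p=0$ we have $G=1/z$ and $C(w)=2|w|/w$. With $g=1/\zeta$ and $z=\zeta^2$, formula (3.3) becomes $X=(\bar\zeta-\zeta^3/3,\ \operatorname{Re}\zeta^2)$, which is Enneper's surface.

**Lemma 3.4.** *The surface (3.3) has exactly eight symmetries. For $p\ge1$ it has no other intrinsic isometries.*

*Proof.* The maps $(z,g)\mapsto(\bar z,\bar g)$ and $(z,g)\mapsto(-z,ig)$ generate a group of order eight. By (3.1), they transform $X=(W,x_3)$ into $(\overline W,x_3)$ and $(iW,-x_3)$. So they are symmetries.

Let $p\ge1$ and let $\phi$ be an isometry. It is conformal or anticonformal, so it extends to $\overline M$ and fixes the puncture. Every meromorphic function on $\overline M$ without poles in $M$ has the form $P(z)+Q(z)y$, where $P,Q$ are polynomials and $y^2=\prod_j(z-t_j)$. At the puncture, $z$ has a double pole and $y$ has a pole of odd order $2p+1\ge3$. Hence $z\circ\phi$ is $\alpha z+\beta$ or $\alpha\bar z+\beta$.

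This map of the plane permutes the points $t_j$, which forces $\beta=0$ and $\alpha=\pm1$. Each of the four resulting maps has two lifts, so there are at most eight isometries.

For $p=0$, a symmetry fixes $\zeta=0$, the unique point where $|K|$ is largest, and permutes the two principal lines there. This leaves eight possible differentials, and an isometry is determined by its differential at a point. ∎

The next statement is not needed for Theorem A, but it connects our construction with [WW]. There a *zigzag* of genus $p$ is a staircase with $2p+1$ finite vertices, running from an infinite vertical side to an infinite horizontal side. It is *symmetric* if it is invariant under reflection in a line of slope one. It is *reflexive* if some conformal map between its two complementary domains takes vertices to vertices.

**Corollary 3.5.** *A balanced configuration of genus $p$ determines a reflexive symmetric zigzag of genus $p$.*

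*Proof.* On the upper half-plane take the branch of $g$ that is positive for $z>t_p$. By (3.4), the Schwarz–Christoffel maps $f_\pm=\int g^{\pm1}dz$ can be normalized so that $U/g=\overline{f_+}-f_-$. The function $U/g$ is continuous on $M$ and changes sign when the sheets are exchanged, so it vanishes at the finite branch points. Thus $f_+(t_j)=\overline{f_-(t_j)}$ for all $j$.

On the real axis, $g$ and $1/\bar g$ have the same argument, alternately $-\pi/2$ and $0$. So $f_+$ and $\overline{f_-}$ trace the same zigzag, which is symmetric because $|g|$ is even. Having opposite orientations, they map the half-plane onto opposite sides of it. The conformal map $f_+(z)\mapsto\overline{f_-(-\bar z)}$ takes vertices to vertices. ∎

## §4. The Energy on Moduli Space

### 4.1 Critical points

The configurations of genus $p$ form the open cell $\{0<t_1<\dots<t_p\}$, and $\mathcal M_p$ is the union of the cells of genus at most $p$.

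**Proposition 4.1.** *On each cell, $E$ is differentiable and $\partial E/\partial t_j=-2\epsilon_jU(t_j)$ for $j\ge1$. Hence its critical points are exactly the balanced configurations.*

*Proof.* Since $t_{-j}=-t_j$ moves with $t_j$,
$$\frac{\partial\rho}{\partial t_j}=\epsilon_j\,\rho\,\operatorname{Re}\Big(\frac1{z-t_j}-\frac1{z+t_j}\Big).$$
By Lemma 2.1 and (3.1), the first term of (1.1) has derivative $-2\epsilon_jC(t_j)$. By (2.2), the second has derivative $\frac43\epsilon_jt_j$. The conditions $U(t_j)=0$ for $j\le0$ follow from those for $j\ge1$, because $U$ is odd. ∎

### 4.2 Existence of a minimum

**Proposition 4.2.** *The energy attains its minimum on $\mathcal M_p$.*

*Proof.* The mean of $z/(z-x)$ over the circle $|z|=r$ is $1$ if $|x|<r$ and $0$ if $|x|>r$. Hence
$$\int\frac{\operatorname{Re}(zG)-1}{|z|}\,d\sigma=-2\int_0^\infty\nu\{|x|>r\}\,dr=-2\int|x|\,d\nu,$$
and so
$$E(\nu)=\int\frac{|zG|-\operatorname{Re}(zG)}{|z|}\,d\sigma+\int\Big(\frac23x^2-2|x|\Big)d\nu.\tag{4.1}$$
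The first integrand is nonnegative. The second is continuous, bounded below, and tends to infinity with $|x|$.

Thus $E$ is bounded below, and a minimizing sequence $\nu_n$ is tight. A subsequence converges weakly to a probability measure $\nu$. This limit is symmetric and is supported on at most $p+1$ points, so $\nu\in\mathcal M_p$.

The Cauchy transforms converge pointwise off the real axis. The first term of (4.1) is therefore lower semicontinuous along the subsequence, by Fatou's lemma. So is the second, by weak convergence. Hence $\nu$ is a minimizer. ∎

## §5. Adding a Handle Lowers the Energy

### 5.1 The comparison

**Proposition 5.1.** *For every balanced configuration of genus $q$ there is a configuration of genus $q+1$ with smaller energy.*

*Proof.* For small $\eta>0$, replace the point $t_0=0$ by the three points $-\eta,0,\eta$. This gives a configuration of genus $q+1$, and it multiplies $G$ by $(1-\eta^2/z^2)^{-\epsilon_0}$, where $\epsilon_0=(-1)^q$. By (2.2), the energy changes by
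$$\Delta=\int\rho\,\Big(\big|1-\eta^2/z^2\big|^{-\epsilon_0}-1\Big)d\sigma+\tfrac23\epsilon_0\eta^2.$$
We show that $\Delta<0$ for small $\eta$.

*Case 1: $q$ is even.* Then $G$ has a pole at $0$, with residue $m>0$. Write $\rho=m/|z|+\rho_1$. Since $zG$ is even, $\rho_1=O(|z|)$ near $0$. By scaling, the term $m/|z|$ contributes $m\kappa\eta$ to $\Delta$, where
$$\kappa=\int\Big(\Big|\frac z{z^2-1}\Big|-\frac1{|z|}\Big)d\sigma.$$
The triangle inequality gives
$$\Big|\frac z{z^2-1}\Big|\le\frac12\Big(\frac1{|z-1|}+\frac1{|z+1|}\Big),\tag{5.1}$$
strictly off the real axis. Among discs of a given radius, the one centred at $0$ maximizes the integral of $1/|z|$. So over every disc $|z|<R$, the right side of (5.1) has integral at most that of $1/|z|$. Hence $\kappa<0$.

The contribution of $\rho_1$ is at most
$$\eta^2\int\frac{|\rho_1|}{|z^2-\eta^2|}\,d\sigma$$
in absolute value. This integral stays bounded as $\eta\to0$. Indeed, near $0$ its integrand is $O(|z-\eta|^{-1}+|z+\eta|^{-1})$, and elsewhere it is dominated by a multiple of $|\rho_1|/|z|^2$. Therefore
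$$\Delta=m\kappa\eta+O(\eta^2)<0.$$

*Case 2: $q$ is odd.* Then $G(0)=0$, so $\rho/|z|^2$ is integrable. Since $\big||1-\eta^2/z^2|-1\big|\le\eta^2/|z|^2$, dominated convergence gives
$$\Delta/\eta^2\longrightarrow-\operatorname{Re}I-\tfrac23,\qquad\text{where } I=\int\frac\rho{z^2}\,d\sigma.$$
We compute $I$ by integrating by parts. There are no boundary terms: $\rho/z$ is bounded near $0$ and is $O(|z|^{-2})$ at infinity, and (2.4) applies at the other $t_j$. Using (2.3), $\epsilon_0=-1$ and $C(0)=0$, we find
$$I=\int\frac{\partial\rho}z\,d\sigma=\frac I2-\frac12\sum_{j\ne0}\epsilon_j\int\frac{\rho\,d\sigma}{z(z-t_j)}=\frac I2+\frac12\sum_{j\ne0}\epsilon_j\frac{C(t_j)}{t_j}.$$
The configuration is balanced, so $C(t_j)/t_j=\frac23$. Also $\sum_{j\ne0}\epsilon_j=2$. Hence $I=\frac43$, and
$$\Delta=-2\eta^2+o(\eta^2)<0.\qquad∎$$

### 5.2 Proofs of the main results

*Proof of Theorem B.* By Proposition 4.2, $E$ has a minimizer on $\mathcal M_p$. Any minimizer is a configuration of some genus $q\le p$. It minimizes $E$ on the open cell of genus $q$, so it is balanced by Proposition 4.1. (For $q=0$ this is automatic.) If $q<p$, Proposition 5.1 gives an element of $\mathcal M_p$ with smaller energy. Hence $q=p$. ∎

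*Proof of Main Theorem A.* Apply Theorem 3.3 and Lemma 3.4 to the balanced configuration given by Theorem B. ∎

## §6. Higher Winding Order: The Karcher–Thayer Surfaces

Karcher [Kar] and Thayer [Tha] considered analogous surfaces whose ends wind more often. Weber and Wolf [WW, Theorem C] proved that these exist in general. For us, only an exponent changes.

**Theorem C.** *For all $p\ge0$ and $k\ge2$ there is a complete minimal surface of genus $p(k-1)$ with one Enneper-type end of winding order $2k-1$.*

*Proof.* Put $a=(k-1)/k\in[\frac12,1)$. Keep the definitions of $G$, $C$ and "balanced", but now set
$$\rho=|G|^{2a},\qquad U=C-\frac w{1+a},\qquad E=\int\big(\rho-|z|^{-2a}\big)d\sigma+\frac{2a}{1+a}\int x^2d\nu.$$
Section 2.3 applies with $\alpha=\pm2a>-2$, and the differentiated integrands are $O(|z|^{-2-2a})$.

*The surface.* In (2.3) and (3.2) the factor $\frac12$ becomes $a$. Let $\overline M$ be the Riemann surface of $y^k=G(z)$. It is totally branched over $2p+2$ points, so it has genus $p(k-1)$. Take $g=y^{k-1}$ and $dh=dz$. Then $|g|^2=\rho$ and $g'/g=aG'/G$, so (3.4) holds for a balanced configuration.

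At a finite branch point, $dz$ has order $k-1$ and $g$ has order $\pm(k-1)$, so the metric is regular. At the puncture, $g$ has a zero of order $k-1$ and $dz$ has a pole of order $k+1$. Thus (3.3) is the required immersion, and it remains to find a balanced configuration of genus $p$.

*The minimum.* The computation in Proposition 4.1 gives $\partial E/\partial t_j=-4a\epsilon_jU(t_j)$. Formula (4.1) becomes
$$E=\int\frac{|zG|^{2a}-1-2a\operatorname{Re}(zG-1)}{|z|^{2a}}\,d\sigma+\int\Big(\frac{2a}{1+a}x^2-\frac{2a}{1-a}|x|^{2-2a}\Big)d\nu.$$
The first integrand is nonnegative because $w\mapsto|w|^{2a}$ is convex. So the minimum is attained, exactly as in Proposition 4.2.

*The handle.* At a balanced configuration of genus $q$, the modification of §5.1 changes the energy by
$$\Delta=\int\rho\,\Big(\big|1-\eta^2/z^2\big|^{-2a\epsilon_0}-1\Big)d\sigma+\frac{2a}{1+a}\,\epsilon_0\eta^2.$$
On $|z|>2\eta$, the factor in parentheses is $O(\eta^2/|z|^2)$.

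If $q$ is even, write $\rho=m^{2a}|z|^{-2a}+\rho_1$, where $\rho_1=O(|z|^{2-2a})$ near $0$. The term $\rho_1$ contributes $O(\eta^2)$ from $|z|>2\eta$ and, by scaling, $O(\eta^{4-2a})$ from $|z|<2\eta$. Hence
$$\Delta=m^{2a}\kappa\,\eta^{2-2a}+O(\eta^2),\qquad\kappa=\int\Big(\Big|\frac z{z^2-1}\Big|^{2a}-|z|^{-2a}\Big)d\sigma.$$
By convexity, (5.1) remains true with each modulus raised to the power $2a$. So $\kappa<0$ as before.

If $q$ is odd, the disc $|z|<2\eta$ contributes $O(\eta^{2+2a})$. Dominated convergence outside it gives
$$\Delta/\eta^2\longrightarrow-2a\operatorname{Re}I-\frac{2a}{1+a},\qquad I=\int\frac{\rho}{z^2}\,d\sigma.$$
The integration by parts of Case 2 now gives $I=aI+\frac{2a}{1+a}$, so $I>0$.

In both cases $\Delta<0$ for small $\eta$. As in §5.2, a minimizer on $\mathcal M_p$ is therefore balanced and of genus $p$. ∎

## References

[BBFK] R. Bardhan, I. Biswas, S. Fujimori and P. Kumar, *On the existence of two-ended minimal surfaces with least total curvature*, arXiv:2612.46253.

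[CG] C. C. Chen and F. Gackstatter, *Elliptische und hyperelliptische Funktionen und vollständige Minimalflächen vom Enneperschen Typ*, Math. Ann. 259 (1982), 359–369.

[Dou] J. Douglas, *Minimal surfaces of higher topological structure*, Ann. of Math. 40 (1939), 205–298.

[Esp] N. do Espírito-Santo, *Complete minimal surfaces in $\mathbb R^3$ with type Enneper end*, Ann. Inst. Fourier 44 (1994).

[JM] L. Jorge and W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983), 203–221.

[Kar] H. Karcher, *Construction of minimal surfaces*, Surveys in Geometry, University of Tokyo, 1989, 1–96.

[Ker] S. Kerov, *Transition probabilities for continual Young diagrams and the Markov moment problem*, Funct. Anal. Appl. 27 (1993), 104–117.

[Oss] R. Osserman, *A Survey of Minimal Surfaces*, 2nd ed., Dover, 1986.

[Sat] K. Sato, *Construction of higher genus minimal surfaces with one end and finite total curvature*, Tôhoku Math. J. 48 (1996), 229–246.

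[Sze] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[Tha] E. Thayer, *Higher-genus Chen–Gackstatter surfaces and the Weierstrass representation for surfaces of infinite genus*, Experiment. Math. 4 (1995), 19–39.

[Tra] M. Traizet, *An embedded minimal surface with no symmetries*, J. Differential Geom. 60 (2002), 103–153.

[WW] M. Weber and M. Wolf, *Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs*, Geom. Funct. Anal. 8 (1998), 1129–1170; arXiv:math/9805117.
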